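\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\title{Excited random walk with aperiodic cookies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study excited random walk on $\Z$ when every site carries the same sequence of cookies $p_1,p_2,\dots$, bounded away from $0$ and $1$ but with no periodicity, sign or convergence assumption. Let $\delta_n=\sum_{i\le n}(2p_i-1)$ and $V_n=\sum_{i\le n}4p_i(1-p_i)$. If $\sum|\delta_n|^3/n^2<\infty$, then the walk is transient to the right if and only if
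\[
\sum_n n^{-1/2}\exp\Big(-\sum_{k\le n}\frac{\delta_k-1/2}{V_k}\Big)<\infty,
\]
and it has positive speed if and only if the same holds with $n^{1/2}$ in place of $n^{-1/2}$. We show that the cubic condition is optimal for the transience test. The tests follow from a two-sided criterion that needs no growth condition and also covers random stacks obeying a local limit theorem. It contains the known criteria for periodic, Markovian and finite-drift stacks.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Excited random walk (ERW) goes back to Benjamini and Wilson \cite{BW} and, in the form used here, to Zerner \cite{Z}. A cookie environment is an array $\omega\in[0,1]^{\Z\times\N}$, and $\omega(z,\cdot)$ is the \emph{stack} at $z$. The walk $X$ starts at $0$. On its $k$th visit to $z$ it steps right with probability $\omega(z,k)$, and left otherwise.

\begin{definition}
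Throughout the paper the stacks are i.i.d., all cookies lie in $[\eps,1-\eps]$ for some $\eps>0$, and $\Pr$ includes the average over $\omega$.
\begin{itemize}
\item The environment is \emph{identically piled} if every stack equals one deterministic sequence $p=(p_k)$.
\item The walk is \emph{right transient} if $X_n\to+\infty$ a.s., and \emph{right ballistic} if $X_n/n$ converges a.s.\ to a positive constant.
\item The walk is \emph{recurrent} if it returns to $0$ infinitely often a.s.
\end{itemize}
\end{definition}

The known criteria each require some structure in the stack. For positive cookies \cite{Z} and for boundedly many cookies \cite{KZ}, right transience means that the total drift exceeds $1$. In the bounded case right ballisticity means that it exceeds $2$ \cite{BS,KZ}. Kozma, Orenshtein and Shinkar \cite{KOS} found the transience criterion for periodic stacks. Kosygina and Peterson \cite{KP} extended it to stacks generated by a finite Markov chain, and added a ballisticity criterion and limit laws. Letterhos \cite{L} treated identically piled stacks whose total drift $\delta$ converges. He settled the case $|\delta|\ne1$ and part of the case $|\delta|=1$, and answered a question from \cite{KOS} with a transient example at $\delta=1$.

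\subsection{Our results}

For an identically piled environment put
\begin{equation}\label{eq:dV}
\delta_n=\sum_{i\le n}(2p_i-1),\qquad V_n=\sum_{i\le n}4p_i(1-p_i),
\end{equation}
and
\begin{equation}\label{eq:Phi}
\Phi(n)=\frac12\log n+\sum_{k\le n}\frac{\delta_k-\frac12}{V_k}.
\end{equation}

\begin{thm}[Series test]\label{thm:main}
Let $p\in[\eps,1-\eps]^\N$ satisfy
\begin{equation}\label{eq:cubic}
\sum_n\frac{|\delta_n|^3}{n^2}<\infty.
\end{equation}
\begin{enumerate}
\item The walk is right transient if and only if $\sum_n e^{-\Phi(n)}<\infty$.
\item The walk is right ballistic if and only if $\sum_n ne^{-\Phi(n)}<\infty$.
\end{enumerate}
The same holds to the left with $-\delta_k$ in place of $\delta_k$. If the walk is transient in neither direction, then it is recurrent.
\end{thm}

A periodic stack of mean $\half$ has bounded $\delta_n$, and so does a stack of finite total drift. Condition \eqref{eq:cubic} lets $\delta_n$ oscillate in any way with amplitude almost $n^{1/3}$. One might expect the test to hold for all stacks, or at least whenever $\delta_n$ is small compared with the fluctuations $\sqrt n$. Both guesses are false, and \eqref{eq:cubic} is the exact limit.

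\begin{thm}[Optimality]\label{thm:sharp}
Let $M_n\ge n^{1/4}$ be nondecreasing with $\sum M_n^3/n^2=\infty$. There are two sequences $p\in[\frac14,\frac34]^\N$, both with $p_n\to\half$ and $|\delta_n|\le M_n$, such that
\begin{enumerate}
\item[(a)] for the first, $\sum e^{-\Phi(n)}<\infty$ but the walk is recurrent;
\item[(b)] for the second, $\sum e^{-\Phi(n)}=\infty$ but the walk is right transient.
\end{enumerate}
\end{thm}

Without \eqref{eq:cubic} we get separate necessary and sufficient conditions, which differ by a cubic term. We state them for random stacks. Given $\omega$, attach to each cookie an independent \emph{arrow}, equal to $+1$ with probability $\omega(z,k)$ and to $-1$ otherwise. The walk can be realized by following these arrows. Let $S_n$ be the sum of the first $n$ arrows at a site, and let
\[
\delta_n=\E S_n,\qquad V_n=\sigma_n^2=\Var S_n.
\]
This agrees with \eqref{eq:dV} in the identically piled case.

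\begin{definition}\label{def:reg}
The environment is \emph{regular} if $|V_{n+1}-V_n|\le C$ and, for all $j\equiv n\pmod2$,
\begin{equation}\label{eq:llt}
\Big|\Pr[S_n=j]-\frac2{\sigma_n}\varphi\Big(\frac{j-\delta_n}{\sigma_n}\Big)\Big|\le Cn^{-\frac12-\beta}e^{-c|j-\delta_n|/\sqrt n}.
\end{equation}
Here $C,c>0$ and $\beta\in(\frac13,\frac12]$ are constants, and $\varphi$ is a smooth even probability density of variance $1$ with $\varphi^{(k)}(s)=O_k(e^{-c|s|})$ for all $k\ge0$.
\end{definition}

\emph{Every} identically piled environment is regular, and so are the Markovian environments of \cite{KP} (Proposition~\ref{prop:reg}). For a real sequence $b$ let $\Phi_b$ be given by \eqref{eq:Phi} with $b_k$ in place of $\delta_k$, and let
\[
R_b(n)=\sum_{k\le2n}\frac{|b_k|^3}{k^2}.
\]

\begin{thm}[Two-sided criterion]\label{thm:general}
For each regular environment there is a constant $C_*$ such that the following holds for every sequence $b$ with $|b_n|\le n$. Put $T_n^\pm=\exp(-\Phi_b(n)\pm C_*R_b(n))$.
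\begin{enumerate}
\item Suppose that $b_n\le\delta_n$ for all $n$. If $\sum T_n^+<\infty$, then the walk is right transient. If $\sum nT^+_n<\infty$, then it is right ballistic.
\item Suppose that $b_n\ge\delta_n$ for all $n$. If $\sum T_n^-=\infty$, then the walk is not right transient. If $\sum nT^-_n=\infty$, then it is not right ballistic.
\end{enumerate}
For identically piled environments $C_*$ depends only on $\eps$.
\end{thm}

Taking $b=\delta$ gives Theorem~\ref{thm:main}, for all regular environments satisfying \eqref{eq:cubic}. In \S\ref{sec:app} we also treat quasi-periodic stacks, random periodic stacks and the critical finite-drift case. We show there that if one i.i.d.\ sequence of cookies of mean $\half$ is placed at every site, then the walk is a.s.\ recurrent, although $\delta_n$ is then of order $\sqrt n$. We do not obtain an exact criterion for all stacks that violate \eqref{eq:cubic}.

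The proof uses the Markov chain of edge crossings, which comes from Kesten, Kozlov and Spitzer \cite{KKS} and was adapted to ERW in \cite{BS,KZ}. Like \cite{KOS}, we study it through Lyapunov functions in the manner of Lamperti \cite{Lam}, and we express its transitions through $S_n$. Criteria of Lamperti's type (see \cite{DKW} for refined versions) compare the drift pointwise with a regular function. That is not possible here, because the drift may change sign within the length of one jump and may exceed the critical size by a power of $n$.

Instead we build an almost harmonic function by adding correctors, an idea borrowed from homogenization \cite{PSV}. The small parameter is $\delta_n/\sqrt n$. The interval $[n,2n]$ is about $\sqrt n$ jumps long, so the terms of order $k$ could contribute $\sqrt n(\delta_n/\sqrt n)^k$ over it. The first order gives $\Phi$. The second order cancels, because a transition from $x$ to $y$ and one from $y$ to $x$ involve the same number of cookies. The third order gives \eqref{eq:cubic}.

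\subsection{Structure of the paper}

The Markov chain is described in \S\ref{sec:MC}, and Theorem~\ref{thm:general} is proved in \S\ref{sec:proof}. Applications are in \S\ref{sec:app}, the proof of Theorem~\ref{thm:sharp} is in \S\ref{sec:sharp}, and \S\ref{sec:open} lists open problems. Standard estimates for $S_n$ are proved in the appendix.

\subsection{Basic notations}

We write $f\lesssim g$ for $f\le Cg$, and $f\asymp g$ if also $g\lesssim f$. In \S\ref{sec:proof} all constants depend only on $\eps$ and on the data in Definition~\ref{def:reg}. Whenever $x,y\in\N=\{1,2,\dots\}$ appear together, we write
\[
n=x+y-1,\qquad j=y-x,\qquad d=d(x,y)=|\sqrt x-\sqrt y|,\qquad \Delta\psi=\psi(y)-\psi(x).
\]
Thus $j\equiv n+1\pmod 2$, $|j|<n$ and $d\le|j|/\sqrt n\le2d$. Also $\sum_ye^{-cd}\lesssim\sqrt x$. We put $\nabla f(x)=f(x)-f(x-1)$, with $f(0)=0$. Finally
\[
F(s)=\int_s^\infty\varphi,\qquad k_0(s)=\sgn(s)F(|s|).
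\]

\section{The Markov chain of edge crossings}\label{sec:MC}

Let $U_z(x)$ be the number of right arrows at $z$ that precede the $x$th left arrow, with $U_z(0)=0$. The maps $U_z$ are i.i.d., so $Z_{z+1}=U_z(Z_z)$ is a Markov chain on $\{0,1,\dots\}$. It is absorbed at $0$, and from $x\ge1$ it can jump to any state. Let $u(x)$ be the probability of absorption when $Z_0=x$. We use the following result of Amir, Berger and Orenshtein \cite[Theorem 1.2 and its proof]{ABO}, which builds on \cite{KZ}.

\begin{thm}\label{thm:ABO}
If $u(1)<1$, then $X_n\to+\infty$ a.s. If $u(1)=1$, then $\Pr[X_n\to+\infty]=0$. If the walk is transient in neither direction, then it is recurrent.
\end{thm}

The next lemma is the speed formula of Basdevant and Singh \cite{BS}, rewritten by means of Siegmund duality \cite{S}.

\begin{lem}\label{lem:speed}
If $u(1)<1$, then $X_m/m\to\big(1+2\sum_{x\ge1}u(x)\big)^{-1}$ a.s.
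\end{lem}

\begin{proof}
Let $H_m$ be the hitting time of $m\ge1$, and let $D_z^m$ count the left steps from $z$ before $H_m$. Then $H_m=m+2\sum_{z<m}D_z^m$. By transience, the terms with $z<0$ have a sum that is a.s.\ bounded in $m$.

For $0\le z<m$, the number $D^m_z$ counts the left arrows at $z$ before the $(D^m_{z+1}+1)$st right arrow. So $D^m_z\ge x$ if and only if $U_z(x)\le D^m_{z+1}$. Since $D^m_m=0$, this is equivalent to $U_{m-1}\circ\dots\circ U_z(x)=0$. Hence $D_z^m$ increases in $m$ to a limit $D_z$ of mean $\sum_xu(x)$.

We have $D_z^{z+l}\le D_z^m\le D_z$ for $z\le m-l$, and both bounds are stationary and ergodic in $z$. Applying the ergodic theorem and letting $l\to\infty$ gives $H_m/m\to1+2\sum_xu(x)$. If this limit is finite, then $H_{m+1}-H_m=o(m)$ and the claim follows. If it is infinite, then $\limsup X_m/m\le0$, and the claim follows from $X_m\to+\infty$.
\end{proof}

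\subsection{Lyapunov functions}

The event $U(x)\ge y$ says that at least $y$ of the first $x+y-1$ arrows point right. Therefore
\[
K(x,y):=\Pr[U(x)\ge y]-\one_{y\le x}=\Pr[S_n>j]-\one_{j\le0}.
\]
This is positive for $y>x$, and it equals $-\Pr[S_n<j]$ for $y\le x$. For $\psi:\N\to\R$ define
\[
\cL\psi(x)=\sum_{y\ge1}K(x,y)e^{-\Delta\psi}.
\]
If $h(x)=\sum_{y\le x}e^{-\psi(y)}$, then $\E h(U(x))-h(x)=e^{-\psi(x)}\cL\psi(x)$.

\begin{lem}\label{lem:lyap}
Suppose that $\cL\psi(x)\ge0$ for all large $x$.
\begin{enumerate}
\item If $\sum e^{-\psi(x)}<\infty$, then the walk is right transient. If $\sum xe^{-\psi(x)}<\infty$, then it is right ballistic.
\end{enumerate}
Suppose instead that $\cL\psi(x)\le0$ for all large $x$.
\begin{enumerate}
\item[(2)] If $\sum e^{-\psi(x)}=\infty$, then the walk is not right transient. If $\sum xe^{-\psi(x)}=\infty$, then it is not right ballistic.
\end{enumerate}
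\end{lem}

\begin{proof}
Let the inequality hold for $x\ge x_0$, and let $T$ be the time at which $Z$ enters $[0,x_0)$. Then $u(x)\asymp\Pr_x[T<\infty]$. From any finite set the chain jumps to $0$ with probability bounded below, so $Z\to\infty$ a.s.\ on $\{T=\infty\}$. Put $\bar h(x)=\sum_{y>x}e^{-\psi(y)}$.

In case (1), $\bar h(Z)$ stopped at $T$ is a positive supermartingale, so $u(x)\le\bar h(x)/\bar h(x_0)$. In case (2), if $h$ is unbounded, then $h(Z)$ stopped at $T$ is a nonnegative supermartingale. So $T<\infty$ a.s.\ from every starting point, and $u\equiv1$. If $h$ is bounded, then the stopped $\bar h(Z)$ is a bounded submartingale, and $\bar h(x)\le\bar h(0)\Pr_x[T<\infty]$. Now apply Theorem~\ref{thm:ABO} and Lemma~\ref{lem:speed}.
\end{proof}

Because of the sign of $K$, adding a nondecreasing function $\chi$ to $\psi$ can only decrease each term of $\cL\psi$. Keeping the gain from some of the terms, we get
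\begin{equation}\label{eq:mono}
\begin{aligned}
\cL(\psi+\chi)(x)&\le\cL\psi(x)-\sum_{y<x,\ 1\le d\le2}|K|\,e^{-\Delta\psi}\big(e^{|\Delta\chi|}-1\big),\\
\cL(\psi-\chi)(x)&\ge\cL\psi(x)+\sum_{y>x,\ 1\le d\le2}|K|\,e^{-\Delta\psi}\big(e^{|\Delta\chi|}-1\big).
\end{aligned}
\end{equation}
For $x\ge9$ each sum has $\asymp\sqrt x$ terms.

\subsection{Expanding the step distribution}

From now on the environment is regular. Ellipticity and Definition~\ref{def:reg} give $V_n\asymp n$, $|\delta_{n+1}-\delta_n|\le1-2\eps$, and
\begin{equation}\label{eq:upper}
\Pr[\pm(S_n-\delta_n)>s]\lesssim e^{-cs/\sqrt n}\qquad(s\in\R).
\end{equation}
In the other direction, Lemma~\ref{lem:lower} shows that for $|j|<n$,
\begin{equation}\label{eq:lower}
\Pr[S_n<j]\ge e^{-C-C(\delta_n-j)_+^2/n},\qquad\Pr[S_n>j]\ge e^{-C-C(j-\delta_n)_+^2/n}.
\end{equation}

We shall need the kernel obtained by moving the mean of $S_n$ to a prescribed value $t_n$, where $|t_n|\le\sqrt n$. Let $Y$ be uniform on $[-1,1]$ and independent of $S_n$, and put
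\[
K^t(x,y)=\Pr[S_n+Y-\delta_n+t_n>j]-\one_{j\le0}.
\]
Let $\cL^t$ be defined like $\cL$, with $K^t$ in place of $K$. By parity, $\{S_n+Y>j\}=\{S_n>j\}$ a.s. Hence $K\le K^t$ when $t_n\ge\delta_n$, and $K\ge K^t$ when $t_n\le\delta_n$.

\begin{lem}\label{lem:kernel}
Let $K_0(x,y)=k_0(j/\sigma_n)$ and $K_1(x,y)=(t_n/\sigma_n)\varphi(j/\sigma_n)$. Then
\[
K^t=K_0+K_1+r_n(j)-\half\one_{j=0},
\]
where $r_n$ is a Lipschitz function on $\R$ with
\[
|r_n(s)|+\sqrt n\,|r_n'(s)|\lesssim\big(t_n^2/n+n^{-\beta}\big)e^{-c|s|/\sqrt n}.
\]
In particular $|K^t|\lesssim e^{-cd}$. Moreover, for each $m\in\N$,
\begin{equation}\label{eq:mean}
\sum_{x+y-1=m}K^t(x,y)=\half t_m-\half\one_{m\text{ odd}}+O(e^{-c\sqrt m}).
\end{equation}
\end{lem}

\begin{proof}
Let $W=S_n+Y-\delta_n+t_n$. By \eqref{eq:llt}, the density of $W$ at $s$ is
\[
\sigma_n^{-1}\varphi((s-t_n)/\sigma_n)+O\big(n^{-1/2-\beta}e^{-c|s|/\sqrt n}\big).
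\]
Integrate from $+\infty$ if $s\ge0$ and from $-\infty$ if $s<0$, and expand to first order in $t_n/\sigma_n$. This gives the bounds on
$r_n(s)=\Pr[W>s]-F(s/\sigma_n)-(t_n/\sigma_n)\varphi(s/\sigma_n)$.

For \eqref{eq:mean} take $n=m$. The sum of $\one_{W>j}-\one_{j\le0}$ over all $j\equiv m+1\pmod2$ is a.s.\ $\lfloor W/2\rfloor$ if $m$ is odd, and $\lfloor(W+1)/2\rfloor$ if $m$ is even. Since $Y/2$ is uniform on an interval of length $1$, taking the integer part lowers the mean by exactly $\half$. The terms with $|j|>m$, which are absent from \eqref{eq:mean}, add up to $O(e^{-c\sqrt m})$.
\end{proof}

Note that $K_0$ is antisymmetric in $(x,y)$ and that $K_1$ is symmetric.

\section{An almost harmonic function}\label{sec:proof}

The decay rates $c$ in the bounds $e^{-cd}$ of this section are determined by $\eps$ and Definition~\ref{def:reg}. Fix $\gamma>0$ smaller than one hundredth of each of them. A few factors $e^{\gamma d}$, or any power of $1+d$, are then absorbed by $e^{-cd}$, and we use this without comment.

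For a sequence $b$ with $|b_m|\le m$ put $e_m=|b_m|/\sqrt m$, and define $\eta=\eta_b$ and $\chi=\chi_b$ by
\[
\eta(x)^3=x^{-3\beta/2}+\frac1{\sqrt x}\sum_{m\ge1}e_m^3\,e^{-\gamma|\sqrt x-\sqrt{m/2}|},\qquad
\chi(x)=\sum_{z\le x}\frac{\eta(z)^3}{\sqrt z}.
\]
Thus $\eta(x)$ measures the size of $b_m/\sqrt m$ near $m=2x$. We have
\begin{gather}
x^{-1/2}\le x^{-\beta}\le\eta(x)^2,\qquad\eta(y)\lesssim\eta(x)e^{\gamma d},\label{eq:tame}\\
\sum_ye_n^k\,e^{-\gamma d}\lesssim\sqrt x\,\eta(x)^k\qquad(k=1,2,3),\label{eq:holder}\\
\chi(x)\lesssim1+R_b(2x).\label{eq:chi}
\end{gather}
For \eqref{eq:tame} use the triangle inequality and $\sqrt{x/y}\le1+d$. For \eqref{eq:holder} use $|\sqrt x-\sqrt{n/2}|\le d+1$ and H\"older's inequality. For \eqref{eq:chi}, note that $\sum z^{-1/2-3\beta/2}<\infty$ because $\beta>\frac13$. Further, $\sum_{z\le x}z^{-1}e^{-\gamma|\sqrt z-\sqrt{m/2}|}$ is always $O(m^{-1/2})$, and it is exponentially small in $\sqrt m$ when $m>4x$.

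\begin{prop}\label{prop:psi}
There is $\tau\in(0,1]$ such that for every sequence $t$ with $|t_m|\le\tau\sqrt m$ there is $\psi:\N\to\R$ satisfying, for all $x,y\in\N$,
\begin{enumerate}
\item $|\Delta\psi|\le C+\gamma d$;
\item $|\cL^t\psi(x)|\lesssim\sqrt x\,\eta_t(x)^3$;
\item $|\psi(x)-\Phi_t(2x)|\lesssim\chi_t(x)$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:general} given Proposition~\ref{prop:psi}]
Let $t_m=b_m\one_{e_m\le\tau}$ and take the corresponding $\psi$. Write $\eta=\eta_b(x)\ge\eta_t(x)$ and $\chi=\chi_b$. Since $|b_m-t_m|/V_m\lesssim|b_m|^3/m^2$, item (3) and \eqref{eq:chi} give
\begin{equation}\label{eq:psiPhi}
|\psi(x)-\Phi_b(2x)|+\chi(x)\lesssim1+R_b(2x).
\end{equation}

Suppose that $b\ge\delta$. We claim that $\cL(\psi+\Lambda\chi)(x)\le0$ for $x\ge9$, if $\Lambda$ is a large constant.

If $\delta_{2x}\ge2\sqrt x$, then $b_m\ge\delta_{2x}/2$ for $2x\le m\le2x+\sqrt x$. So in all cases $\delta_{2x}\lesssim\sqrt x(1+\eta)$, and therefore
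\[
\delta_n\le C\sqrt x(1+\eta)+(1-2\eps)|j|.
\]
Since $n\ge x$, the bounds \eqref{eq:upper} and \eqref{eq:lower} now yield
\begin{equation}\label{eq:Kbounds}
K\lesssim e^{C\eta}e^{-cd}\quad\text{for all }y,\qquad
|K|\ge e^{-C(1+\eta)^2}\quad\text{for }y<x,\ 1\le d\le2.
\end{equation}
If $e_n\le\tau$, then $K\le K^t$. Otherwise $K-K^t\lesssim e^{C\eta}e^{-cd}\lesssim e_n^3e^{C\eta}e^{-cd}$. By items (1), (2) and \eqref{eq:holder},
\[
\cL\psi(x)\le C\sqrt x\,\eta^3e^{C\eta}.
\]
For $1\le d\le2$ we have $|\Delta\chi|\ge c\eta^3$ by \eqref{eq:tame}. Hence \eqref{eq:mono} and \eqref{eq:Kbounds} give
\[
\cL(\psi+\Lambda\chi)(x)\le\sqrt x\Big(C\eta^3e^{C\eta}-ce^{-C(1+\eta)^2}\big(e^{c\Lambda\eta^3}-1\big)\Big).
\]
We have $e^s-1\ge se^{s/2}$ for $s\ge0$, and $(1+\eta)^2\le4+4\eta^3$. So for large $\Lambda$ the right side is negative for every $\eta>0$, which proves the claim.

By \eqref{eq:psiPhi}, if $C_*$ is large then $e^{-(\psi+\Lambda\chi)(x)}\gtrsim T^-_{2x}$. Also $T^-_{2x}\gtrsim T^-_{2x+1}$, because $\Phi_b$ has bounded increments and $R_b$ is nondecreasing. Lemma~\ref{lem:lyap} gives part (2).

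If $b\le\delta$, the same argument works with the inequalities reversed. Now $-\delta_{2x}\lesssim\sqrt x(1+\eta)$. So $-K\lesssim e^{C\eta}e^{-cd}$ for all $y$, and $K\ge e^{-C(1+\eta)^2}$ for $y>x$ with $1\le d\le2$. The second line of \eqref{eq:mono} gives $\cL(\psi-\Lambda\chi)\ge0$. Since $e^{-(\psi-\Lambda\chi)(x)}\lesssim T^+_{2x}$, part (1) follows.
\end{proof}

We turn to Proposition~\ref{prop:psi}. In the rest of this section $\eta=\eta_t$ and $e_m=|t_m|/\sqrt m$, so that
\begin{equation}\label{eq:small}
\eta(x)\lesssim\tau+x^{-\beta/2}.
\end{equation}
Implied constants do not depend on $\tau\le1$. In estimates at a point $x$ we may assume that $x$ is large. Terms with $d>\log^2x$ then contribute $O(x^{-10})$, so we add or delete them freely. In particular we may sum over all $j\in\Z$. In the remaining range $x$, $y$ and $n/2$ are comparable. There, with $\sigma=\sigma_{2x}$, we have $|\sigma_n/\sigma-1|\lesssim(1+d)/\sqrt x$, and so
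\begin{equation}\label{eq:freeze}
K_0(x,y)=k_0(j/\sigma)+O(x^{-1/2}e^{-cd}).
\end{equation}

\subsection{Solving the linearized equation}

Define $\kappa$ by its Fourier transform,
\[
\hat\kappa(\xi)=\frac{\xi^2\hat\varphi(\xi)}{1-\hat\varphi(\xi)}.
\]
In a strip around the real axis, $\hat\varphi$ is analytic and decays faster than any power. The only real zero of $1-\hat\varphi$ is the double zero at $0$, so in a thinner strip it has no others. Thus $\kappa$ and its derivatives decay exponentially, and $\int\kappa=2$. Put $B(s)=\int_{-\infty}^s\kappa$. Then
\begin{equation}\label{eq:B}
\int_\R k_0(v)\big(B(s+v)-B(s)\big)\,dv=\varphi(s).
\end{equation}
Indeed, the left side is the convolution of $\kappa$ with $v\mapsto\int_{|v|}^\infty F$, and the transform of the latter is $(1-\hat\varphi(\xi))/\xi^2$.

\begin{lem}\label{lem:linear}
Let $w$ be $\eta$ or $\eta^2$. Suppose that $|f(x)|\lesssim\sqrt x\,w(x)$ and $|\nabla f(x)|\lesssim w(x)$. Put
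\[
g(y)=\sum_{z\ge1}\frac{f(z)}{V_{2z}}B\Big(\frac{y-z}{\sigma_{2z}}\Big),\qquad\Gamma f=g-\nabla f.
\]
Then $|\nabla g(x)|\lesssim w(x)/\sqrt x$, and
\begin{align}
\Gamma f(x)&=\sum_{z\le x}\frac{2f(z)}{V_{2z}}+O(w(x)),\label{eq:G1}\\
\sum_yK_0(x,y)\,\Delta\Gamma f&=f(x)+O(w(x)).\label{eq:G2}
\end{align}
\end{lem}

\begin{proof}
Regard $g$ as a function of a real variable. Then
\[
g'(y)=\sum_zf(z)\,\sigma_{2z}^{-3}\,\kappa\big((y-z)/\sigma_{2z}\big).
\]
Since $|y-z|/\sigma_{2z}\gtrsim d(y,z)$, the bound on $\nabla g$ follows from \eqref{eq:tame}. So does \eqref{eq:G1}, because $B(s)-2\cdot\one_{s\ge0}$ decays exponentially. We also obtain
\begin{equation}\label{eq:osc}
|\Delta\Gamma f|\lesssim w(x)+w(y)+\sum_{z\text{ between }x\text{ and }y}\frac{w(z)}{\sqrt z}\lesssim w(x)e^{3\gamma d}.
\end{equation}
By \eqref{eq:freeze} and \eqref{eq:osc}, we may replace $K_0$ in \eqref{eq:G2} by $k_0(j/\sigma)$, where $\sigma=\sigma_{2x}$, at a cost of $O(w(x))$.

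First consider $-\nabla f$. The function $k_0$ is odd, and
\[
k_0\Big(\frac{j+1}\sigma\Big)-k_0\Big(\frac j\sigma\Big)=\half\one_{j\in\{-1,0\}}-\frac1\sigma\varphi\Big(\frac j\sigma\Big)+O\big(x^{-1}e^{-c|j|/\sigma}\big).
\]
Summation by parts therefore gives
\begin{equation}\label{eq:rough}
-\sum_yk_0(j/\sigma)\,\Delta\nabla f=f(x)-\sum_z\frac{f(z)}\sigma\varphi\Big(\frac{x-z}\sigma\Big)+O(w(x)).
\end{equation}

Next consider $g$. Replacing each $\sigma_{2z}$ by $\sigma$ changes $g'(y)$ by $O(w(x)e^{3\gamma d}/x)$, since $|\sigma_{2z}/\sigma-1|\lesssim d(x,z)/\sqrt x$ in the relevant range. This changes $\sum_yk_0(j/\sigma)\Delta g$ by $O(w(x))$. As a function of real $j$, the summand is continuous and has derivative $O(w(x)x^{-1/2}e^{-c|j|/\sigma})$. So replacing the sum by an integral costs another $O(w(x))$. By \eqref{eq:B} the integral equals $\sum_zf(z)\sigma^{-1}\varphi((x-z)/\sigma)$. Adding \eqref{eq:rough} proves \eqref{eq:G2}.
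\end{proof}

\subsection{The two correctors}

We prove items (1) and (2) of Proposition~\ref{prop:psi}. One observation is used repeatedly. To compare a sum over $y$ at $x$ with the same sum at $x+1$, we match terms with the \emph{same $n$}. Then $y$ decreases by $1$ and $j$ decreases by $2$, while $t_n$, $\sigma_n$ and $r_n$ are unchanged. So no smoothness of the stack is needed.

Let $f_1(x)=\sum_yK_1(x,y)$. By this observation and \eqref{eq:holder},
\[
|f_1|\lesssim\sqrt x\,\eta,\qquad|\nabla f_1|\lesssim\eta,\qquad|\nabla^2f_1|\lesssim\eta/\sqrt x.
\]
Thus $\psi_1=\Gamma f_1$ satisfies $|\nabla\psi_1|\lesssim\eta/\sqrt x$. Put
\[
Q(x,y)=\half K_0\,(\Delta\psi_1)^2-K_1\,\Delta\psi_1,\qquad f_2(x)=\sum_y(K^t-K_1+Q)(x,y).
\]
We claim that
\begin{equation}\label{eq:f2}
|f_2|\lesssim\sqrt x\,\eta^2,\qquad|\nabla f_2|\lesssim\eta^2.
\end{equation}
By Lemma~\ref{lem:kernel} there are three sums to check.

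\begin{itemize}
\item The sum of $K_0-\half\one_{j=0}=F(j/\sigma_n)-\one_{j\le0}$ is $O(1)$ by \eqref{eq:freeze}. Its increment in $x$ is
\[
\sum_n\Big(F\Big(\frac{j-2}{\sigma_n}\Big)-F\Big(\frac j{\sigma_n}\Big)\Big)-2=\sum_{j\in\Z}\frac2\sigma\varphi\Big(\frac j\sigma\Big)-2+O(x^{-1/2})=O(x^{-1/2}).
\]
This suffices, since $x^{-1/2}\le\eta^2$.
\item The sum of $r_n(j)$ satisfies both bounds by Lemma~\ref{lem:kernel}, \eqref{eq:tame} and \eqref{eq:holder}.
\item The sum of $Q$ satisfies the first bound by \eqref{eq:osc} and \eqref{eq:holder}. When $x$ increases by $1$ with $n$ fixed, $\Delta\psi_1$ changes by $O(\eta e^{\gamma d}/\sqrt x)$ and $K_1$ by $O(e_ne^{-cd}/\sqrt x)$. The kernel $K_0$ changes by $O(e^{-cd}/\sqrt x)$, except for three values of $n$ where it changes by $O(1)$. Summing gives the second bound.
\end{itemize}

So we may define $\psi_2=\Gamma f_2$ and $\psi=\psi_1+\psi_2$. The first inequality in \eqref{eq:osc} and \eqref{eq:small} give $|\Delta\psi|\lesssim\tau d+(1+d)^{1-\beta}$. Choosing $\tau$ small proves item (1).

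For item (2) write $e^{-\Delta\psi}=1-\Delta\psi+\half(\Delta\psi)^2+O(|\Delta\psi|^3e^{|\Delta\psi|})$. By \eqref{eq:osc}, $\Delta\psi_1$ is of order $\eta$ and $\Delta\psi_2$ is of order $\eta^2$. By \eqref{eq:holder}, in a sum over $y$ the kernels $K_0$, $K_1$ and $r_n$ count as $\sqrt x$ times $1$, $\eta$ and $\eta^2$ respectively. Discarding all terms of order three or more, we get
\begin{align*}
\cL^t\psi(x)&=\sum_y(K^t+Q)-\sum_yK_0\,\Delta\psi+O(\sqrt x\,\eta^3)\\
&=f_1+f_2-\big(f_1+f_2+O(\eta)\big)+O(\sqrt x\,\eta^3),
\end{align*}
where the second line uses \eqref{eq:G2}. Since $\eta\le\sqrt x\,\eta^3$, item (2) follows.

\subsection{Calculating the growth of $\psi$}

It remains to prove item (3). Put $a_m=2/V_m$. By \eqref{eq:G1}, for $N\in\N$,
\[
\psi(N)=\sum_{x\le N}\sum_ya_{2x}(K^t+Q)(x,y)+O(1).
\]
In the terms $K^t-K_0+Q$ we replace $a_{2x}$ by the symmetric weight $a_n$. Since $|a_{2x}-a_n|\lesssim(1+d)x^{-3/2}$, this costs $O(\sum_{x\le N}\eta(x)/x)$, which is $O(\chi_t(N))$ by \eqref{eq:tame}. Thus
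\begin{equation}\label{eq:three}
\psi(N)=\sum_{x\le N}\sum_y\Big(a_n(Q-K_0)+a_nK^t+a_{2x}K_0\Big)+O(\chi_t(N)).
\end{equation}
Each of the three summands is $O(x^{-1}e^{-cd})$. Hence the pairs $(x,y)$ lying on opposite sides of $N+\half$ contribute $O(1)$ in total, and we may include or omit them.

The first summand is antisymmetric in $(x,y)$. Its sum over $x,y\le N$ therefore vanishes. This is the cancellation of the second order.

In the second summand we change the range $x\le N$ to $n\le2N$, which affects only pairs on opposite sides of $N+\half$. By \eqref{eq:mean} the sum is
\[
\sum_{m\le2N}\frac{t_m-\one_{m\text{ odd}}}{V_m}+O(1)=\sum_{m\le2N}\frac{t_m-\frac12}{V_m}+O(1).
\]
Here we used $|a_{m+1}-a_m|\lesssim m^{-2}$.

By antisymmetry of $K_0$, the third summand gives, up to $O(1)$,
\[
\sum_{x<y\le N}(a_{2x}-a_{2y})K_0(x,y)=\sum_{z<N}(a_{2z}-a_{2z+2})\sum_{x\le z<y\le N}K_0(x,y).
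\]
Dropping the restriction $y\le N$ costs $O(1)$. Since $\int_0^\infty sF(s)\,ds=\frac14$, the inner sum then becomes
\[
\sum_{j\ge1}jF(j/\sigma_{2z})+O(\sqrt z)=\tfrac14V_{2z}+O(\sqrt z).
\]
So the third contribution is
\[
\frac12\sum_{z<N}\frac{V_{2z+2}-V_{2z}}{V_{2z+2}}+O(1)=\frac12\log V_{2N}+O(1)=\frac12\log(2N)+O(1).
\]
The three contributions to \eqref{eq:three} add up to $\Phi_t(2N)+O(1)$. As $\chi_t\ge1$, this proves item (3), and with it Proposition~\ref{prop:psi}.\qed

\section{Applications}\label{sec:app}

\subsection{Periodic, Markovian and quasi-periodic stacks}

\begin{corollary}\label{cor:theta}
Consider a regular environment in which $\delta_n$ is bounded and
\[
\frac1n\sum_{k\le n}\delta_k=\bar\delta+O(\log^{-2}n),\qquad\frac{V_n}n=v+O(\log^{-2}n).
\]
Put
\[
\theta=\frac12+\frac{\bar\delta-\frac12}{v}.
\]
The walk is right transient if and only if $\theta>1$, and right ballistic if and only if $\theta>2$.
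\end{corollary}

\begin{proof}
Summation by parts gives $\Phi(n)=\theta\log n+O(1)$. Apply Theorem~\ref{thm:general} with $b=\delta$.
\end{proof}

For a stack of period $M$ and mean $\half$ we have $\sum_{i\le M}(2p_i-1)\delta_i=\half\sum_{i\le M}(2p_i-1)^2$. Hence
\[
\theta=\frac{\sum_{i\le M}(1-p_i)\delta_i}{2\sum_{i\le M}p_i(1-p_i)},
\]
which is the parameter of \cite{KOS}.\footnote{The formula displayed in the main theorem of the arXiv version of \cite{KOS} has $4$ in place of $2$ in the denominator. The ratio $2\rho/\nu$ computed in its Section~3 and the formula in \cite{KP} both agree with ours.} The proof of Proposition~\ref{prop:reg} shows that the corollary also applies to critical Markovian stacks. This gives the transience and ballisticity criteria of \cite{KP} in terms of the first two moments of $S_n$.

The following two families are not covered by those papers. First, let each site receive an independent random $M$-periodic stack of mean $\half$. By Proposition~\ref{prop:reg} the corollary applies, with $\bar\delta$ and $v$ the expectations of their values for a single stack.

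Second, let $p_k=\half(1+a\sin2\pi k\alpha)$, where $0<a<1$ and $\alpha$ is any real number with $2\alpha\notin\Z$. Then
\[
\delta_n=a\,\frac{\cos\pi\alpha-\cos(2n+1)\pi\alpha}{2\sin\pi\alpha},\qquad\bar\delta=\frac a2\cot\pi\alpha,\qquad v=1-\frac{a^2}2.
\]
So the walk is right transient if and only if $a\cot\pi\alpha>2-a^2/2$. It is right ballistic if and only if $a\cot\pi\alpha>4-3a^2/2$.

\subsection{Finite and infinite total drift}

If $\delta_n$ converges, then Theorem~\ref{thm:main} always applies, so it completes the classification begun in \cite{L}. For example, suppose that $\delta_n=1+a/\log n$ for large $n$. Then $V_n=n+O(1)$ and $e^{-\Phi(n)}\asymp n^{-1}(\log n)^{-a}$, so the walk is transient exactly when $a>1$.

The variance alone can also tip the balance. If $\delta_n=1+(-1)^na/\sqrt{\log n}$ for large $n$, then $V_n/n=1-4a^2/\log n+O(\log^{-2}n)$. Hence $e^{-\Phi(n)}\asymp n^{-1}(\log n)^{-2a^2}$, and the walk is transient exactly when $2a^2>1$.

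Large drift is handled by taking $b_n=\min(\delta_n,L)$ for a constant $L$ in Theorem~\ref{thm:general}. A regular environment with $\delta_n\to\infty$ is right ballistic, which covers the noncritical cases of \cite{KOS,KP}. In the identically piled case $V_n\le n$. So $\liminf\delta_n>1$ implies right transience, and $\liminf\delta_n>2$ implies right ballisticity.

\subsection{A typical stack}

\begin{corollary}
Let $p_1,p_2,\dots$ be i.i.d.\ in $[\eps,1-\eps]$ with mean $\half$. For almost every realization $p$, the walk in the identically piled environment $p$ is recurrent.
\end{corollary}

\begin{proof}
We may assume that $s^2=\Var(2p_1-1)>0$. Then $V_n/n\to v=1-s^2$ a.s. Let $J_n=n^{-1/2}(\Phi(n)+C_*R_\delta(n))$. For $0<a<1$, the terms with $k\le an$ contribute $O(\sqrt a)+o(1)$ to $J_n$ in $L^1$. So by Donsker's theorem $J_n$ converges in law to $J(sW)$, where $W$ is Brownian motion and
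\[
J(f)=\int_0^1\frac{f(r)}{vr}\,dr+C_*\int_0^2\frac{|f(r)|^3}{r^2}\,dr.
\]
On paths starting at $0$, the functional $J$ is continuous in the H\"older norm of exponent $\frac25$. It is negative at $f(r)=-cr$ for small $c>0$, and this path lies in the support of $sW$ for that norm. Hence $\Pr[J(sW)<0]>0$, and $\liminf J_n<0$ with positive probability. By the Hewitt--Savage law this probability is $1$.

The terms $T_n^-$ with $b=\delta$ are then unbounded, so the walk is not right transient. The same argument applies to the left.
\end{proof}

\section{The cubic condition is optimal}\label{sec:sharp}

We now prove Theorem~\ref{thm:sharp}. The idea is that a fast oscillation of $\delta_n$ averages out of $\Phi$, but the chain feels it as extra variance.

Let $h_r=\frac1{10}\min(M_{2^r},2^{r/3})$ and $q_r=h_r^3/2^r$. Then $h_r$ is nondecreasing, $h_r\ge2^{r/4}/10$, $q_r\le1$ and $\sum q_r=\infty$. Fix a large $r_0$. For $r\ge r_0$ and $N=2^r$, consider the two \emph{blocks} $I_r=(N,3N/2]$ and $J_r=(3N/2,2N]$, and put $\ell=N^{0.45}$. Each block has a level $A$ and an amplitude $H$.
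\begin{itemize}
\item On $I_r$ let $A=h_r$. On $J_r$ let $A=-a_r$, where $a_r\in[h_r,2h_r]$ is chosen below.
\item In case (a), let $H=h_r$ on $I_r$ and $H=0$ on $J_r$. In case (b), let $H=0$ on $I_r$ and $H=h_r$ on $J_r$.
\end{itemize}
Write $A_m,H_m$ for the values on the block containing $m$, and set $A_m=H_m=\delta_m=0$ for $m\le2^{r_0}$. On each block define
\[
\delta_m=\zeta_m\big(A_m+H_m\cos(m/\ell)\big),
\]
where $\zeta_m$ is the minimum of $1$ and $\ell^{-1}$ times the distance from $m$ to the ends of the block. Put $p_m=\half(1+\delta_m-\delta_{m-1})$. Then $|\delta_m|\le M_m$ and $2p_m-1=O(m^{-0.11})$, so $V_m=m+O(m^{0.78})$. For large $r_0$ all cookies lie in $[\frac14,\frac34]$. Define
\[
\Phi_0(m)=\sum_{k\le m}\frac{A_k}{V_k},\qquad\Psi(m)=\sum_{k\le m}\frac{A_k}{V_k+H_k^2/2}.
\]
By summation by parts, the sum of $(\delta_k-A_k)/V_k$ over any subinterval of a block is $O(h_r\ell/N)=O(N^{-0.2})$. Hence $\Phi=\Phi_0+O(1)$. The walk, however, is governed by $\Psi$.

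\begin{lem}\label{lem:Psi}
The walk is right transient if and only if $\sum e^{-\Psi(m)}<\infty$. It is left transient if and only if $\sum e^{\Psi(m)}<\infty$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:sharp} given Lemma~\ref{lem:Psi}]
Let $E_r=|\Phi_0(2^r)-\Psi(2^r)|$. Then $E_{r+1}-E_r\asymp q_r$, and on $I_r\cup J_r$ we have
\[
\Psi=\Phi_0-E_r+O(1)\ \text{ in case (a)},\qquad\Psi=\Phi_0+E_r+O(1)\ \text{ in case (b)}.
\]
Since $q_r\le1$, we have $E_r=O(r)$. Comparison with $\int e^{-s}ds$ also gives $\sum q_re^{-E_r}<\infty$.

The function $\Phi_0$ rises on $I_r$ and falls on $J_r$, with slopes of order $h_r/2^r$. Put $s_r=2^rh_r^{-1}e^{-\Phi_0(2^{r+1})}$. The sum of $e^{-\Phi_0}$ over $J_r$ is $\asymp s_r$, and its sum over $I_{r+1}$ is $\lesssim s_r$. Therefore $\sum e^{-\Phi}$ converges if and only if $\sum s_r$ does. Likewise $\sum e^{-\Psi}$ converges if and only if $\sum s_re^{E_r}$ does in case (a), and if and only if $\sum s_re^{-E_r}$ does in case (b).

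We choose $a_r$ inductively so that $s_r=q_re^{-E_r}$ in case (a), and $s_r=q_r$ in case (b). This prescribes a value of size $O(r)$ for $\Phi_0(2^{r+1})$. The increment
\[
\Phi_0(2^{r+1})-\Phi_0(2^r)=h_r\log\tfrac32-a_r\log\tfrac43+o(h_r)
\]
is continuous in $a_r$. It exceeds $h_r/10$ at $a_r=h_r$, and it is below $-h_r/10$ at $a_r=2h_r$. As $h_r/r\to\infty$, the choice is possible when $r_0$ is large.

In case (a), $\sum e^{-\Phi}<\infty$ and $\sum e^{-\Psi}=\infty$. Also $\sum e^{\Psi}=\infty$, because $\Psi(3\cdot2^{r-1})\to\infty$. So the walk is recurrent. In case (b), $\sum e^{-\Phi}=\infty$ and $\sum e^{-\Psi}<\infty$, so the walk is right transient.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Psi}]
Reflection changes only the signs of $A$ and $H$, which play no role below. So it suffices to prove the first statement. Put $\psi(x)=\Psi(2x)$. Here $\varphi$ is the standard Gaussian density. Summing the refined estimate in Lemma~\ref{lem:llt} gives
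\begin{equation}\label{eq:Kgauss}
K(x,y)=F\Big(\frac{j-\delta_n}{\sigma_n}\Big)-\one_{j\le0}+O(n^{-0.6}e^{-cd}).
\end{equation}
We have $|\Delta\psi|\lesssim|x^{1/3}-y^{1/3}|\le d^{2/3}$, so we may again restrict to $d\le\log^2x$. Let $\sigma=\sigma_{2x}$. In this range $\Delta\psi=O(x^{-1/6}d)$, and $K=k_0(j/\sigma)+O(x^{-1/6}e^{-cd})$ for $j\ne0$. Since $k_0$ is odd,
\begin{equation}\label{eq:bad}
\cL\psi(x)=O(x^{1/3})\qquad\text{for all }x.
\end{equation}
We claim that
\begin{equation}\label{eq:good}
\cL\psi(x)=O(x^{-0.1})\qquad\text{if $2x$ is at distance at least $x^{0.51}$ from all ends of blocks.}
\end{equation}

For such $x$, the numbers $A$ and $H$ are constant and $\zeta=1$ in the range under consideration. Put $\lambda=2A/(\sigma^2+H^2/2)=O(x^{-2/3})$. Then $\Delta\psi=\lambda j+O(x^{-2/3}\log^4x)$. Also $V_n-\sigma^2=j+O(1+|j|x^{-0.22})$, whence
\[
F\Big(\frac{j-\delta_n}{\sigma_n}\Big)=F\Big(\frac{j-\delta_n}\sigma\Big)+\frac{j^2}{2\sigma^3}\varphi\Big(\frac j\sigma\Big)+O(x^{-2/3}\log^Cx).
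\]
The middle term, summed against $e^{-\lambda j}$, gives $\half+O(x^{-1/6})$. With \eqref{eq:Kgauss} we obtain
\begin{equation}\label{eq:Lsum}
\cL\psi(x)=\frac12+\sum_{j\in\Z}e^{-\lambda j}\Big(F\Big(\frac{j-A-H\cos((2x+j-1)/\ell)}\sigma\Big)-\one_{j\le0}\Big)+O(x^{-0.1}).
\end{equation}

Next we replace the argument of the cosine by a uniform angle $\Theta$, and average over $\Theta$. To justify this, expand $F$ to fourth order around $j/\sigma$. The remainders add up to $O(x^{-1/3})$. Each nonconstant harmonic $e^{ikj/\ell}$, $1\le|k|\le4$, is then summed against a function $e^{-\lambda j}F^{(l)}(j/\sigma)$ with $1\le l\le4$. As $\sigma/\ell\asymp x^{0.05}$, Poisson summation shows that these sums are $O(x^{-10})$.

Finally we replace the sum over $j$ by an integral. The summand is smooth on the scale $\sigma$, except for a jump of size $1$ at $j=0$, where it takes the lower value. So the sum equals the integral minus $\half$, up to $O(x^{-1/2})$. This cancels the $\half$ in \eqref{eq:Lsum}. Let $W=\sigma G+A+H\cos\Theta$, with $G$ standard Gaussian and independent of $\Theta$. We have shown that
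\[
\cL\psi(x)=\int_\R e^{-\lambda s}\big(\Pr[W>s]-\one_{s\le0}\big)ds+O(x^{-0.1})=\frac{1-\E e^{-\lambda W}}\lambda+O(x^{-0.1}).
\]
By the choice of $\lambda$,
\[
\log\E e^{-\lambda W}=-\lambda A+\half\lambda^2\big(\sigma^2+\half H^2\big)+O(\lambda^4H^4)=O(\lambda^4H^4).
\]
Since $|\lambda|^3H^4=O(x^{-2/3})$, this proves \eqref{eq:good}.

Let $\nabla\chi(x)=x^{-1.1}+x^{-2/3}$ if $2x$ is within $2x^{0.51}$ of an end of a block, and let $\nabla\chi(x)=x^{-1.1}$ otherwise. Then $\chi$ is increasing and bounded. For $1\le d\le2$ we have $|K|e^{-\Delta\psi}\gtrsim1$ by \eqref{eq:lower}. So, with $\Lambda\chi$ in place of $\chi$, the sums in \eqref{eq:mono} are $\gtrsim\Lambda x^{-0.1}$ for all large $x$. They are $\gtrsim\Lambda x^{1/3}$ for the $x$ excluded from \eqref{eq:good}. By \eqref{eq:bad} and \eqref{eq:good}, for a large constant $\Lambda$ and all large $x$,
\[
\cL(\psi+\Lambda\chi)(x)\le0\le\cL(\psi-\Lambda\chi)(x).
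\]
Lemma~\ref{lem:lyap} completes the proof.
\end{proof}

\section{Open problems}\label{sec:open}

\begin{enumerate}
\item Is there an explicit necessary and sufficient condition for transience that holds for all $p\in[\eps,1-\eps]^\N$? By Theorem~\ref{thm:sharp}, the function $\Phi$ would need a correction already for $\delta_n=O(n^{1/3})$.
\item Does the series test extend to elliptic stacks with $V_n=o(n)$? We expect that $\half\log n$ should be replaced by $\half\log V_n$, and \eqref{eq:cubic} by $\sum(1+|\delta_n|)^3/V_n^2<\infty$.
\item How far can the local limit assumption on random stacks be weakened?
\end{enumerate}

\appendix

\section{Estimates for the sum of the arrows}

\begin{lem}\label{lem:llt}
Suppose that, on a complex disc around $0$ that does not depend on $n$,
\begin{equation}\label{eq:cum}
\log\E e^{zS_n}=\delta_nz+\half V_nz^2+O(n|z|^3).
\end{equation}
Then \eqref{eq:llt} holds with $\beta=\half$ and $\varphi$ the standard Gaussian density. For an identically piled environment with $2p_k-1=O(k^{-0.11})$, it holds with $n^{-1.1}$ in place of $n^{-1/2-\beta}$.
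\end{lem}

\begin{proof}
Let $z=s+it$, where $s=\pm n^{-1/2}$ has the sign of $j-\delta_n$. Then
\[
\Pr[S_n=j]=\frac1\pi\int_{-\pi/2}^{\pi/2}\E\big[e^{z(S_n-\delta_n)}\big]e^{-z(j-\delta_n)}\,dt.
\]
Conditioning on the stack and using ellipticity, we get $|\E e^{zS_n}|\le e^{-cnt^2}\E e^{sS_n}$. So the range $|t|\ge t_0$ is negligible for any fixed $t_0>0$. For $|t|\le t_0$ with $t_0$ small, \eqref{eq:cum} gives
\[
\big|\E e^{z(S_n-\delta_n)}-e^{V_nz^2/2}\big|\lesssim n|z|^3e^{-cnt^2}.
\]
This has integral $O(1/n)$. The term $e^{V_nz^2/2}$, integrated over all $t\in\R$, produces the Gaussian density. The weight in \eqref{eq:llt} comes from $|e^{-z(j-\delta_n)}|=e^{-|j-\delta_n|/\sqrt n}$.

For the last statement, note that the third cumulant of the $k$th arrow is $O(|2p_k-1|)$. So the error in \eqref{eq:cum} is $O(n^{0.89}|z|^3+n|z|^4)$, and the integral above is $O(n^{-1.1})$.
\end{proof}

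\begin{prop}\label{prop:reg}
The following environments are regular.
\begin{enumerate}
\item Identically piled environments, with constants depending only on $\eps$.
\item Environments whose stack is a function of a finite Markov chain with a unique closed irreducible class and any initial law.
\item Environments whose stack is a random $M$-periodic sequence of mean $\half$, for a fixed $M$.
\end{enumerate}
\end{prop}

\begin{proof}
In case (1) the arrows are independent, so \eqref{eq:cum} holds, and $0\le V_{n+1}-V_n\le1$.

In case (2), let $P$ be the transition matrix, $\mu$ the initial law and $p(i)$ the cookie in state $i$. Let $D(z)$ be diagonal with entries $p(i)e^z+(1-p(i))e^{-z}$. Then $\E e^{zS_n}=\mu D(z)(PD(z))^{n-1}\one$. If the closed class has period $m$, then the eigenvalues of $P$ of modulus $1$ are the $m$th roots of unity, and they are simple. The spectrum of $PD(z)$ on the closed class is invariant under multiplication by these roots. So for small $z$ the eigenvalues of $PD(z)$ near the unit circle are one analytic function $\lambda(z)$ times the roots of unity. Hence, on a small disc,
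\[
\log\E e^{zS_n}=n\log\lambda(z)+g_{n\bmod m}(z)+O(\rho^n),
\]
with $g_0,\dots,g_{m-1}$ analytic and $\rho<1$. Cauchy's estimates give \eqref{eq:cum}. They also show that each of $\delta_n$ and $V_n$ is the sum of a linear, a periodic and an exponentially small term. In the critical case, where the stationary mean of the cookies is $\half$, the linear term of $\delta_n$ vanishes.

In case (3), given the stack, $S_n$ has mean $O(1)$ and variance $v_\omega n+O(1)$, where $v_\omega\in[4\eps(1-\eps),1]$. Apply case (1) conditionally and average. This gives $V_n=n\E v_\omega+O(1)$. It also gives \eqref{eq:llt} with $\beta=\half$, where $\varphi$ is the density of $(v_\omega/\E v_\omega)^{1/2}G$ for an independent standard Gaussian $G$.
\end{proof}

\begin{lem}\label{lem:lower}
The bounds \eqref{eq:lower} hold in every regular environment.
\end{lem}

\begin{proof}
By symmetry it suffices to prove the first bound. By Chebyshev's inequality, with probability at least $\frac34$ the stack satisfies $\E[S_n\mid\omega]\le\delta_n+2\sigma_n$. Condition on such a stack, and put $s=(\delta_n-j)_++2\sigma_n+2\sqrt n$.

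If $s>\eps n$, then $\Pr[S_n<j]\ge\Pr[S_n=-n]\ge\eps^n\ge e^{-Cs^2/n}$.

Otherwise lower each of the first $n$ cookies by $s/(2n)$. Under the new law $\Pr'$ the mean of $S_n$ is at most $j-2\sqrt n$, so $\Pr'[S_n<j]\ge\frac34$. The relative entropy $\mathcal H$ of $\Pr'$ with respect to $\Pr$ is $O(s^2/n)$. The entropy inequality $\Pr[A]\ge\exp(-(\mathcal H+\log2)/\Pr'[A])$ gives the claim.
\end{proof}

\end{document}
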